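\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Nonpositively curved $4$-manifolds with $\chi=0$]
{A short proof of the structure theorem for nonpositively curved
$4$-manifolds with zero Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connell, Ruan and Wang proved that a closed nonpositively curved $4$-manifold
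with zero Euler characteristic has a point of degenerate Ricci curvature, and
that its metric has the form $dx_1^2+dx_2^2+dx_3^2+f^2dx_4^2$ near any point
where the Ricci curvature is nondegenerate. We give a short, self-contained
proof. We evaluate the Gauss--Bonnet--Chern integrand in an eigenbasis of the
Ricci tensor, and then apply the second Bianchi identity once. No variation of
the metric is needed.
\end{abstract}

\maketitle

\section{Introduction}

Chern's extension \cite{Che44} of the Gauss--Bonnet theorem computes the Euler
characteristic of a closed even-dimensional Riemannian manifold from its
curvature. In dimension four it reads
\[
\chi(M)=\frac{1}{4\pi^2}\int_M\Pf_g\,\dvol_g,
\]
where the Pfaffian $\Pf_g$ is a quadratic polynomial in the curvature tensor.
Milnor showed that $\Pf_g\geq0$ if the sectional curvature $K$ does not change
sign (see \cite{Che55}), which proves Hopf's sign conjecture in this dimension.
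By an example of Geroch \cite{Ger76}, the corresponding pointwise inequality
fails in dimension six.

Connell, Ruan and Wang \cite{CRW} studied the case where $K\leq0$ and Milnor's
inequality $\chi(M)\geq0$ is an equality. Our goal is a short proof of their
main theorem.

\begin{main}[Connell--Ruan--Wang]\label{thm:main}
Suppose that $(M,g)$ is a closed Riemannian $4$-manifold with $K\leq0$ and
$\chi(M)=0$. Then $M$ has a point at which $\Ric$ is degenerate. Furthermore,
every $p\in M$ satisfies one of the following.
\begin{enumerate}
\item[(a)] The Ricci tensor at $p$ is degenerate.
\item[(b)] Some neighborhood of $p$ is isometric to an open box $U\subset\R^4$
with the metric
\[
g_f=dx_1^2+dx_2^2+dx_3^2+f(x_1,x_2,x_3,x_4)^2\,dx_4^2,
\]
where $f$ is smooth and positive. The slices $\{x_4=c\}$ of $U$ are flat and
totally geodesic. On each of them $f$ has positive definite Hessian, and so is
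strictly convex.
\end{enumerate}
\end{main}

\begin{maincor}\label{cor:main}
A closed Riemannian $4$-manifold with $K\leq0$ and negative definite Ricci
curvature has positive Euler characteristic.
\end{maincor}

\begin{proof}[Proof of Corollary \ref{cor:main} from Theorem \ref{thm:main}]
Milnor's inequality gives $\chi(M)\geq0$, and Theorem \ref{thm:main} excludes
equality.
\end{proof}

The proof in \cite{CRW} finds a distinguished unit vector field $V$ by two
successive minimizations of the sectional curvature. Its main step,
\cite[Lemma 3.1]{CRW}, is that $\nabla V$ vanishes on $V^\perp$. The symmetric
part of this tensor is handled by the Bianchi identities, and the skew part by
differentiating the Gauss--Bonnet--Chern integral along a path of metrics.

Kim, Lai and Wan \cite[Section 2]{KLW} recently treated the pointwise algebra
by the Finsler--Thorpe criterion and shortened the construction of the
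coordinates, but they quote the main step from \cite{CRW}. They then prove the
stronger statement that $\Ric$ is degenerate at every point, by a longer
argument that follows the changes in rank of the curvature operator. (They
adapt it from the December 2026 revision of \cite{KW}, which we know only
through their account.) We do not reprove that statement, and we use no result
of these papers in proving Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Plan of the proof.} There are three steps.
\begin{enumerate}
\item[(1)] In an eigenbasis of $\Ric$, the Pfaffian is a sum of squares plus
three products of sectional curvatures. Where it vanishes and $\Ric$ is
nondegenerate, this shows that all the curvature is carried by the planes
through one line $\R V$. See Lemmas \ref{lem:Pf} and \ref{lem:forms}.
\item[(2)] The curvature forms $\Om_{ij}$ belonging to $V^\perp$ are then
identically zero. The equation $d\Om_{ij}=0$ alone forces $\nabla V$ to vanish
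on $V^\perp$, skew part included. See Lemma \ref{lem:Bianchi}.
\item[(3)] It follows that $V^\perp$ is a flat bundle, and a parallel frame
gives the coordinates in (b). In these coordinates $\Div(\nabla_VV)<0$, which
cannot hold everywhere on a closed manifold. See Lemma \ref{lem:coords} and
Section \ref{s4}.
\end{enumerate}
The main simplification is step (2). The description of $V$ as a Ricci
eigenvector and the idea of integrating $\Div(\nabla_VV)$ come from \cite{CRW},
and the coordinate expression for $\nabla_VV$ also appears in
\cite[Section 2.3]{KLW}.

Sections \ref{s2} and \ref{s3} are local, and compactness enters in Section
\ref{s4}. Section \ref{s5} comments on the relation to simplicial volume.

\section{Preliminaries}\label{s2}

\begin{notation}
Indices $a,b,c,d$ run from $1$ to $4$, and indices $i,j,k$ from $1$ to $3$. Put
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A local orthonormal frame $(e_a)$
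has dual coframe $(\om_a)$, connection forms
$\om_{ab}=\langle\nabla e_b,e_a\rangle$ and curvature forms
$\Om_{ab}=\langle R(\cdot,\cdot)e_b,e_a\rangle$. Both $\om_{ab}$ and $\Om_{ab}$
are skew in $a,b$. The structure equations and the second Bianchi identity are
\begin{gather}
d\om_a=-\sum_b\om_{ab}\wedge\om_b,\qquad
\Om_{ab}=d\om_{ab}+\sum_c\om_{ac}\wedge\om_{cb},\label{eq:structure}\\
d\Om_{ab}=\sum_c\bigl(\Om_{ac}\wedge\om_{cb}-\om_{ac}\wedge\Om_{cb}\bigr).
\label{eq:Bianchi}
\end{gather}
We write $R_{abcd}=\Om_{ab}(e_c,e_d)$ and $K_{ab}=R_{abab}$. For $a\neq b$,
$K_{ab}$ is the sectional curvature of the plane spanned by $e_a$ and $e_b$.
Thus $\Ric(e_a,e_a)=\sum_bK_{ab}$, and the scalar curvature is
$s=2\sum_{a<b}K_{ab}$.
\end{notation}

\subsection{The Gauss--Bonnet--Chern formula in a Ricci eigenbasis}
We use Chern's theorem in the following standard form, with
$|R|^2=\sum R_{abcd}^2$ and $|\Ric|^2=\sum\Ric(e_a,e_b)^2$. The nonorientable
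case follows by passing to the orientation cover.

\begin{theorem}[\cite{Che44}]\label{thm:GBC}
Every closed Riemannian $4$-manifold satisfies
\[
4\pi^2\chi(M)=\int_M\Pf_g\,\dvol_g,\qquad\text{where}\quad
8\,\Pf_g=|R|^2-4|\Ric|^2+s^2 .
\]
\end{theorem}

The next lemma is a variant of Milnor's computation, with a Ricci eigenbasis in
place of his extremal basis. It is elementary, and may well have been recorded
before.

\begin{lemma}\label{lem:Pf}
In an orthonormal basis that diagonalizes $\Ric$,
\begin{equation}\label{eq:Pf}
\Pf_g=K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}+\tfrac12Q,
\end{equation}
where $Q$ is the sum of $R_{abcd}^2$ over $a<b$ and $c<d$ with
$(a,b)\neq(c,d)$. In particular, $\Pf_g\geq0$ if $K\leq0$.
\end{lemma}

\begin{proof}
Regard the six numbers $K_{ab}$, $a<b$, as weights on the edges of a
tetrahedron. Let $S$ be the sum of their squares. Let $A$ and $P$ be the sums
of their products over unordered pairs of adjacent edges and of opposite edges,
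respectively. Since $\Ric$ is diagonal,
$|\Ric|^2=\sum_a(\sum_bK_{ab})^2$. Hence
\[
|R|^2=4S+4Q,\qquad|\Ric|^2=2S+2A,\qquad s^2=4S+8A+8P,
\]
and so $8\,\Pf_g=8P+4Q$.
\end{proof}

\subsection{The curvature forms when the Pfaffian vanishes}

\begin{lemma}\label{lem:forms}
Let $(M,g)$ be a Riemannian $4$-manifold with $K\leq0$ and $\Pf_g\equiv0$. On
the open set $N$ where $\Ric$ is nondegenerate, $L=\ker(\Ric-\frac s2g)$ is a
smooth line bundle. In every orthonormal frame with $e_4\in L$ we have
\begin{equation}\label{eq:forms}
\Om_{ij}=0,\qquad\Om_{i4}=\rho_i\wedge\om_4,\qquad
\text{where }\rho_i=\Ric(e_i,\cdot),
\end{equation}
and the forms $\rho_1,\rho_2,\rho_3,\om_4$ are linearly independent.
\end{lemma}

\begin{proof}
Take an orthonormal eigenbasis of $\Ric$ at a point of $N$. The four terms on
the right of \eqref{eq:Pf} are nonnegative, so they all vanish. From $Q=0$ we
get $\Om_{ab}=K_{ab}\,\om_a\wedge\om_b$.

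Join $a$ and $b$ by an edge when $K_{ab}\neq0$. The resulting graph on four
vertices has no two disjoint edges, because the three products vanish. It has
no isolated vertex, because the eigenvalues $\sum_bK_{ab}$ of $\Ric$ are
nonzero. Edges that meet pairwise either share a vertex or form a triangle, and
a triangle would leave the fourth vertex isolated. So, after relabeling,
$K_{ij}=0$ and $K_{i4}<0$ for all $i,j\leq3$.

The eigenvalue of $e_i$ is now $K_{i4}$, and that of $e_4$ is the strictly
smaller number $\sum_iK_{i4}=s/2$. Thus $L=\R e_4$. Being the kernel of a smooth
tensor of constant rank, $L$ is smooth. Also $\rho_i=K_{i4}\,\om_i$, which gives
\eqref{eq:forms} and the independence in this basis. By linearity,
\[
\langle R(\cdot,\cdot)y,x\rangle=0,\qquad
\langle R(\cdot,\cdot)e_4,x\rangle=\Ric(x,\cdot)\wedge\om_4
\qquad\text{for all }x,y\in L^\perp.
\]
Hence both conclusions persist if we change the orthonormal basis of $L^\perp$
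or the sign of $e_4$.
\end{proof}

\section{Flat totally geodesic hypersurfaces near points of nondegenerate
Ricci curvature}\label{s3}

In this section we keep the hypotheses of Lemma \ref{lem:forms} and work on
$N$. A smooth local orthonormal frame is called \emph{adapted} if $e_4\in L$.

\begin{lemma}\label{lem:Bianchi}
In an adapted frame, each $\om_{i4}$ is a multiple of $\om_4$. Equivalently,
$\nabla_Xe_4=0$ for all $X\in L^\perp$.
\end{lemma}

\begin{proof}
All the forms $\Om_{ij}$ vanish identically, so \eqref{eq:Bianchi} reduces to
\[
0=d\Om_{ij}=\om_{i4}\wedge\Om_{j4}-\om_{j4}\wedge\Om_{i4}.
\]
Therefore the $4$-form
\[
T_{ijk}=\om_{i4}\wedge\Om_{j4}\wedge\rho_k
=\om_{i4}\wedge\rho_j\wedge\om_4\wedge\rho_k
\]
is symmetric in $i,j$. It is also skew in $j,k$, and so it is zero:
\[
T_{ijk}=T_{jik}=-T_{jki}=-T_{kji}=T_{kij}=T_{ikj}=-T_{ijk}.
\]
Expand $\om_{i4}$ in the coframe $\rho_1,\rho_2,\rho_3,\om_4$. The equations
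$T_{i23}=T_{i31}=T_{i12}=0$ say that the coefficients of $\rho_1,\rho_2,\rho_3$
vanish.
\end{proof}

\begin{remark}
The index shuffle is the classical one that proves uniqueness of the
Levi-Civita connection. The second Bianchi identity is also used in Step 1 of
the proof of \cite[Lemma 3.1]{CRW}, but only through the components that begin
with $\nabla_VR(X,Y,X,Y)$, where the same plane occurs twice. These control the
symmetric part of $\nabla V$ on $V^\perp$. Keeping all the components of
$d\Om_{ij}=0$ is what makes the variation of the metric unnecessary.
\end{remark}

\begin{lemma}\label{lem:coords}
Every $p\in N$ satisfies alternative \textup{(b)} of Theorem \ref{thm:main}.
Moreover, the frame $e_i=\partial_i$, $e_4=f^{-1}\partial_4$ is adapted, and
\begin{equation}\label{eq:f}
\om_{i4}=-(\partial_if)\,dx_4,\qquad
\partial_i\partial_jf=-f\,\Ric(e_i,e_j).
\end{equation}
\end{lemma}

\begin{proof}
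Projecting $\nabla$ orthogonally gives a metric connection on the bundle
$L^\perp$. In an adapted frame its connection forms are the $\om_{ij}$, and its
curvature forms are
\[
d\om_{ij}+\sum_k\om_{ik}\wedge\om_{kj}=\Om_{ij}-\om_{i4}\wedge\om_{4j}=0,
\]
by \eqref{eq:forms} and Lemma \ref{lem:Bianchi}. So near $p$ we may choose the
adapted frame with $e_1,e_2,e_3$ parallel for this connection, that is, with
$\om_{ij}=0$. Then \eqref{eq:structure} and Lemma \ref{lem:Bianchi} give
\[
d\om_i=-\om_{i4}\wedge\om_4=0,\qquad
d\om_4=\sum_i\om_{i4}\wedge\om_i,\qquad
\om_4\wedge d\om_4=0.
\]
By the Poincar\'e lemma and the Frobenius theorem, near $p$ we can write
$\om_i=dx_i$ and $\om_4=f\,dx_4$ with $f$ smooth and positive. The functions
$x_a$ have independent differentials, so they map a neighborhood of $p$
diffeomorphically onto a box. In these coordinates $g=g_f$. The slices
$\{x_4=c\}$ are Euclidean, and they are totally geodesic because their unit
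normal $e_4$ is parallel along them.

The equation for $d\om_4$ now reads
$\sum_i(\partial_if)\,dx_i\wedge dx_4=\sum_i\om_{i4}\wedge dx_i$. Each
$\om_{i4}$ is a multiple of $dx_4$, so $\om_{i4}=-(\partial_if)\,dx_4$. Since
$\om_{ij}=0$, we obtain
\[
\rho_i\wedge f\,dx_4=\Om_{i4}=d\om_{i4}
=-\sum_j(\partial_j\partial_if)\,dx_j\wedge dx_4 .
\]
Comparing coefficients completes the proof of \eqref{eq:f}. As $K\leq0$, the
Ricci tensor is negative definite on $N$. Hence the matrix
$(\partial_i\partial_jf)$ is positive definite.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s4}

Lemma \ref{lem:Pf} gives $\Pf_g\geq0$. Since $\chi(M)=0$, Theorem \ref{thm:GBC}
forces $\Pf_g\equiv0$. By Lemma \ref{lem:coords}, every point at which (a)
fails satisfies (b).

Suppose that $\Ric$ is nowhere degenerate, so that $L$ is defined on all of
$M$. For a local unit section $V$ of $L$, the field $H=\nabla_VV$ is unchanged
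when $V$ is replaced by $-V$. So $H$ is a smooth vector field on $M$. In the
coordinates of Lemma \ref{lem:coords} the volume density is $f$, and
\eqref{eq:f} gives
\[
H=\sum_i\om_{i4}(e_4)\,e_i=-\frac1f\sum_i(\partial_if)\,\partial_i,\qquad
\Div H=-\frac1f\sum_i\partial_i^2f<0 .
\]
Thus $\Div H<0$ everywhere. This contradicts the divergence theorem
$\int_M\Div H\,\dvol_g=0$, which holds on every closed Riemannian manifold,
orientable or not. \qed

\section{Remarks on simplicial volume}\label{s5}

Write $\|M\|$ for the simplicial volume of a closed $4$-manifold $M$ with
$K\leq0$. Kim and Wan \cite{KW} proved that $\chi(M)\neq0$ implies $\|M\|>0$.
Following \cite[Section 5]{CRW}, they combined this with Corollary
\ref{cor:main} to confirm, in dimension four, Gromov's conjecture that
$\|M\|>0$ when in addition $\Ric$ is negative definite.

The converse, that $\chi(M)=0$ implies $\|M\|=0$, is proved in \cite{KLW}. The
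proof of \cite[Proposition 2.2]{KLW} takes from \cite{CRW} the vanishing of
$\nabla V$ on $V^\perp$ at points of negative definite Ricci curvature. This is
Lemma \ref{lem:Bianchi}, so that step too can be carried out without varying
the metric.

\begin{thebibliography}{CRW23}

\bibitem[Che44]{Che44}
S.-S. Chern, \emph{A simple intrinsic proof of the Gauss--Bonnet formula for
closed Riemannian manifolds}, Ann. of Math. (2) \textbf{45} (1944), 747--752.

\bibitem[Che55]{Che55}
S.-S. Chern, \emph{On curvature and characteristic classes of a Riemann
manifold}, Abh. Math. Sem. Univ. Hamburg \textbf{20} (1955), 117--126.

\bibitem[CRW23]{CRW}
C. Connell, Y. Ruan and S. Wang, \emph{Nonpositively curved $4$-manifolds with
zero Euler characteristic}, arXiv:2309.15766.

\bibitem[Ger76]{Ger76}
R. Geroch, \emph{Positive sectional curvatures does not imply positive
Gauss--Bonnet integrand}, Proc. Amer. Math. Soc. \textbf{54} (1976), 267--270.

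\bibitem[KLW26]{KLW}
I. Kim, X. Lai and X. Wan, \emph{Vanishing of simplicial volume for closed
nonpositively curved four-manifolds with zero Euler characteristic},
arXiv:2612.26732.

\bibitem[KW25]{KW}
I. Kim and X. Wan, \emph{Positivity of simplicial volume for closed
nonpositively curved four-manifolds with nonzero Euler characteristic},
arXiv:2506.09524.

\end{thebibliography}

\end{document}
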